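\documentclass{amsart}
\usepackage{mathptmx, amssymb, enumerate, colonequals}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\GL{\operatorname{GL}}
\def\Sym{\operatorname{Sym}}
\def\Tr{\operatorname{Tr}}
\def\fraka{\mathfrak{a}}
\def\frakm{\mathfrak{m}}
\def\FF{\mathbb{F}}
\def\ZZ{\mathbb{Z}}

\begin{document}
\title[Colon ideals and Frobenius representation type]{Colon ideals and the Frobenius representation type\\ of modular invariant rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be the algebraic closure of $\FF_3(t)$. Hashimoto and Singh found a subgroup of $\GL_3(k)$, of order nine, whose invariant ring does not have finite Frobenius representation type. We give a short, elementary proof of their theorem. Finite Frobenius representation type forces an inclusion among colon ideals of Frobenius powers, and in the invariant ring this inclusion would place a variable in the square of the homogeneous maximal ideal.
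\end{abstract}
\maketitle

\section{Introduction}
\label{section:introduction}

Finite Frobenius representation type goes back to Smith and Van den Bergh~\cite{SVdB}, who used it to study differential operators on invariant rings. A reduced Noetherian ring $R$ of characteristic $p>0$ has this property, abbreviated FFRT, if the modules $R^{1/p^e}$, for $e\ge0$, are all direct sums of copies of finitely many fixed finitely generated $R$-modules. Among its consequences are the rationality of Hilbert-Kunz multiplicities~\cite{Seibert}, the compatibility of tight closure with localization~\cite{Yao}, and finiteness theorems for associated primes of local cohomology~\cite{TT}.

Consider a finite group $G$ acting linearly on a polynomial ring $S$ over a perfect field of characteristic $p$. The ring $S^G$ is known to have FFRT when $p$ does not divide $|G|$, by~\cite{SVdB}, and when the action is monomial, by~\cite[Theorem~4.1]{HS}. Our subject is the theorem of Hashimoto and Singh that the property can fail:

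\begin{theorem}[{\cite[Theorem~1.1]{HS}}]
\label{theorem:main}
For $k$ the algebraic closure of $\FF_3(t)$, the group $\GL_3(k)$ has a subgroup $G$ of order $9$ whose invariant ring $k[x,y,z]^G$ fails to have FFRT.
\end{theorem}

We obtain this, for the same group as in~\cite{HS}, as the case $p=3$ of Theorem~\ref{theorem:example}. The original proof, which is the only one we know of, produces infinitely many nonisomorphic indecomposable summands of the modules $(S^G)^{1/p^e}$. It relies on the equivalence between reflexive $S^G$-modules and reflexive modules over the twisted group algebra, on the Krull-Schmidt theorem for graded modules, on an analysis of a family of representations of $G$, and on a comparison of graded and ungraded FFRT. None of these is needed here, as we never decompose a module or decide whether two modules are isomorphic. Instead, we apply the ascending chain condition to colon submodules, and then test membership in a two-generated ideal. The only other results used are that $S^G$ is Noetherian, and Dedekind's lemma on the independence of characters.

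The example, and the insight that Frobenius moves the parameter $t$ through infinitely many values, are due to Hashimoto and Singh; a transcendental parameter plays a similar role in Shibuta's earlier one-dimensional examples~\cite{Shibuta}. Establishing a stabilization in the finitely many modules provided by FFRT, and transferring it to every $R^{1/p^e}$, is a technique found in the work of Yao~\cite{Yao} and of Takagi and Takahashi~\cite[\S2]{TT}. Our colon ideals are annihilators of classes in $H^1(G,S)$, see Remark~\ref{remark:cohomology}; the use of such annihilators to find relations in $S^G$ is familiar from Kemper~\cite{Kemper}. Like the original proof, ours needs $t$ to be transcendental, so it does not address the question in~\cite{HS} about representations over $\overline{\FF}_p$.

Two general lemmas are recorded in \S\ref{section:preliminaries}, and the theorem is proved in \S\ref{section:example}. In \S\ref{section:other} we note that the proof covers other representations, including some in characteristic two.

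\section{Preliminaries}
\label{section:preliminaries}

Throughout, rings are commutative of prime characteristic $p$, and $q$ denotes a power of~$p$. For an ideal $\fraka$, the ideal generated by the $q$-th powers of its elements is $\fraka^{[q]}$.

\subsection*{FFRT and colon ideals}
The definition of FFRT in \S\ref{section:introduction} is that of~\cite{Yao}. For a reduced finitely generated algebra $R$ over a perfect field, each $R^{1/q}$ is a finite direct sum of finitely generated indecomposable modules. Hence the definition by indecomposable summands in~\cite{HS} implies the one used here. So does the graded version, by forgetting the grading. It therefore suffices to rule out FFRT in our sense.

\begin{lemma}
\label{lemma:colon}
Let $R$ be a reduced Noetherian ring with FFRT, let $\fraka$ be an ideal, and let $u_0,u_1,\dots$ be elements of $R$. Then there is an integer $n\ge1$ such that, for every $q$,
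\[
\big(\fraka^{[q]}:_R u_n^q\big)\ \subseteq\ \sum_{i<n}\big(\fraka^{[q]}:_R u_i^q\big).
\]
\end{lemma}

\begin{proof}
For an $R$-module $M$, put $K_i(M)\colonequals\{m\in M\mid u_im\in\fraka M\}$. Since $K_i$ commutes with direct sums, the inclusion
\begin{equation}
\label{equation:chain}
K_n(M)\ \subseteq\ K_0(M)+\dots+K_{n-1}(M)
\end{equation}
holds for a direct sum precisely when it holds for each summand. Let $M_1,\dots,M_\ell$ be the modules provided by FFRT. For the Noetherian module $M=M_1\oplus\dots\oplus M_\ell$, the sums on the right form an ascending chain, so~\eqref{equation:chain} holds for some $n$. With this $n$, it holds for each $M_j$, and hence for each $R^{1/q}$. Finally, $K_i(R^{1/q})=(\fraka^{[q]}:_Ru_i^q)^{1/q}$.
\end{proof}

\subsection*{The transfer}
For a finite group $G$ acting on a ring $S$, the transfer is the $S^G$-linear map $\Tr\colon S\to S^G$ with $\Tr(s)\colonequals\sum_{g\in G}g(s)$. It satisfies $\Tr(s)^q=\Tr(s^q)$.

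\begin{lemma}
\label{lemma:transfer}
Let $x\in S^G$ be a prime element of $S$. If $G$ acts faithfully on $S/xS$, then $\Tr(w)\notin xS$ for some $w\in S$.
\end{lemma}

\begin{proof}
Dedekind's lemma says that distinct homomorphisms from a monoid to the multiplicative group of a field are linearly independent over that field~\cite[VI, Theorem~4.1]{Lang}. The elements of $G$ give distinct homomorphisms from the monoid of nonzero elements of the domain $S/xS$ to the multiplicative group of its fraction field, so their sum is nonzero.
\end{proof}

\section{The example of Hashimoto and Singh}
\label{section:example}

Nothing is gained by restricting to characteristic three, so we prove Theorem~\ref{theorem:main} in the following form:

\begin{theorem}
\label{theorem:example}
Let $k$ be a perfect field of characteristic $p\ge3$, and let $t\in k$ be transcendental over $\FF_p$. Let $G\subset\GL_3(k)$ be generated by
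\[
\sigma\colonequals\begin{bmatrix}1&1&0\\0&1&1\\0&0&1\end{bmatrix}
\qquad\text{and}\qquad
\tau\colonequals\begin{bmatrix}1&t&0\\0&1&t\\0&0&1\end{bmatrix},
\]
and act on $S\colonequals\Sym(k^3)=k[x,y,z]$, where $x,y,z$ is the standard basis. Then $G\cong(\ZZ/p\ZZ)^2$, and $R\colonequals S^G$ does not have FFRT.
\end{theorem}

Explicitly, $\sigma$ and $\tau$ fix $x$, and
\[
\sigma(y)=y+x,\qquad \sigma(z)=z+y,\qquad \tau(y)=y+tx,\qquad \tau(z)=z+ty.
\]
The two matrices commute and have order $p$. On $S/xS=k[y,z]$, the element $\sigma^i\tau^j$ sends $z$ to $z+(i+jt)y$. As $t\notin\FF_p$, it follows that $G\cong(\ZZ/p\ZZ)^2$, and that $G$ acts faithfully on $S/xS$. By Lemma~\ref{lemma:transfer}, we may fix $w\in S$ such that $c\colonequals\Tr(w)$ is not divisible by $x$.

For $\alpha\in k$, put
\[
h_\alpha\colonequals x^{p-1}y+\frac{\alpha-t}{t^p-t}\,\big(y^p-x^{p-1}y\big).
\]
The polynomial $y^p-x^{p-1}y$ is fixed by $\sigma$, while $\tau$ adds $(t^p-t)x^p$ to it. Hence
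\begin{equation}
\label{equation:h}
(\sigma-1)h_\alpha=x^p\qquad\text{and}\qquad(\tau-1)h_\alpha=\alpha x^p.
\end{equation}
We shall apply Lemma~\ref{lemma:colon} to the ideal $\fraka\colonequals(x^p,c)R$ and to elements of the form
\[
u_\alpha\colonequals\Tr(wh_\alpha).
\]

\begin{lemma}
\label{lemma:example}
Let $\frakm$ be the homogeneous maximal ideal of $S$. For each $\alpha\in k$ and each $q$:
\begin{enumerate}[\quad\rm(1)]
\item If $\alpha^q=t$, then $x\in(\fraka^{[q]}:_Ru_\alpha^q)$.
\item If $\alpha^q\neq t$, then $(\fraka^{[q]}:_Ru_\alpha^q)\subseteq\frakm^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $h\colonequals h_\alpha$ and $u\colonequals u_\alpha$. Taking $q$-th powers in~\eqref{equation:h} gives
\[
(\sigma-1)h^q=x^{pq}\qquad\text{and}\qquad(\tau-1)h^q=\alpha^qx^{pq}.
\]

(1) When $\alpha^q=t$, these equations show that $f\colonequals xh^q-x^{pq}y$ lies in $R$. Therefore
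\[
xu^q\ =\ \Tr(w^qxh^q)\ =\ \Tr\big(w^q(f+x^{pq}y)\big)\ =\ c^qf+x^{pq}\Tr(w^qy)\ \in\ \fraka^{[q]}.
\]

(2) Suppose $ru^q=ax^{pq}+bc^q$ with $r,a,b\in R$. By~\eqref{equation:h}, the polynomial $h$ is $G$-invariant modulo $x^pS$, so $u\equiv ch\bmod x^pS$. Thus $x^{pq}$ divides $c^q(rh^q-b)$ in $S$. Since $x$ does not divide $c$, there exists $s\in S$ with
\[
rh^q-b\ =\ x^{pq}s.
\]
Applying $\sigma-1$ and $\tau-1$, and cancelling $x^{pq}$, we get $r=(\sigma-1)s$ and $\alpha^qr=(\tau-1)s$. Hence
\[
(\alpha^q-t)\,r\ =\ \theta(s),\qquad\text{where }\ \theta\colonequals(\tau-1)-t(\sigma-1).
\]
The $k$-linear map $\theta$ preserves degrees and kills constants and linear forms, so its image lies in $\frakm^2$. As $\alpha^q\neq t$, we conclude that $r\in\frakm^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:example}]
Suppose $R$ has FFRT. Put $\alpha_i\colonequals t^{1/p^i}$ for $i\ge0$, and let $n$ be the integer that Lemma~\ref{lemma:colon} gives for the ideal $\fraka$ and the sequence $u_{\alpha_0},u_{\alpha_1},\dots$. Take $q\colonequals p^n$. Then $\alpha_n^q=t$, whereas $\alpha_i^q=t^{p^{n-i}}\neq t$ for $i<n$. Lemma~\ref{lemma:example} now yields
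\[
x\ \in\ \big(\fraka^{[q]}:_Ru_{\alpha_n}^q\big)\ \subseteq\ \sum_{i<n}\big(\fraka^{[q]}:_Ru_{\alpha_i}^q\big)\ \subseteq\ \frakm^2,
\]
which is absurd.
\end{proof}

\begin{remark}
\label{remark:cohomology}
Although the proof does not use it, cohomology explains the choice of $u_\alpha$. For $\beta\in k$, let $\chi_\beta\in H^1(G,S)$ be the class of the homomorphism $G\to(k,+)$ with $\sigma\mapsto1$ and $\tau\mapsto\beta$. An element $r\in R$ annihilates $\chi_\beta$ precisely when some $s\in S$ satisfies $(\sigma-1)s=r$ and $(\tau-1)s=\beta r$. The computation in~(2), together with that in~(1) for $r,s$ in place of $x,y$, shows that
\[
\big(\fraka^{[q]}:_Ru_\alpha^q\big)\ =\ \operatorname{ann}_R\chi_{\alpha^q}.
\]
Among the classes $\chi_\beta$, only $\chi_t$ is annihilated by a nonzero linear form.
\end{remark}

\section{Other representations}
\label{section:other}

Hashimoto and Singh point out that their construction has analogues over each algebraically closed field that is not algebraic over $\FF_p$. The proof above gives a uniform statement:

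\begin{proposition}
\label{proposition:general}
Let $k$ be a perfect field of characteristic $p>0$, and let $t\in k$ be transcendental over $\FF_p$. Let $N$ be an endomorphism of a finite-dimensional $k$-vector space $V$, with $N^p=0$ and $\operatorname{rank}N\ge2$. Then $\sigma\colonequals1+N$ and $\tau\colonequals1+tN$ generate a group $G\cong(\ZZ/p\ZZ)^2$, and $(\Sym V)^G$ does not have FFRT.
\end{proposition}

\begin{proof}
Put $S\colonequals\Sym V$. Since $N$ is nonzero and nilpotent, there is $y\in V$ such that $x\colonequals Ny$ is nonzero and $Nx=0$. The commuting elements $\sigma$ and $\tau$ have order $p$. For $i,j\in\{0,\dots,p-1\}$, not both zero, $\sigma^i\tau^j-1$ is the product of $N$ and a polynomial in $N$ with nonzero constant term $i+jt$. It therefore has rank at least two, and its image is not contained in $kx$. Hence $G\cong(\ZZ/p\ZZ)^2$ acts faithfully on $S/xS$.

Moreover, $\sigma$ and $\tau$ act on $x$ and $y$ as in \S\ref{section:example}, and $(\tau-1)-t(\sigma-1)$ vanishes on $V$. These are the only properties of the action used there, so the proof applies verbatim.
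\end{proof}

\begin{example}
Let $p=2$, and let $N$ consist of two nilpotent Jordan blocks of size two. Proposition~\ref{proposition:general} gives a Klein four-group in $\GL_4(k)$ whose invariant ring does not have FFRT.
\end{example}

\end{document}
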